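\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{remark}[lem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\newcommand{\dv}{\operatorname{div}_x}
\newcommand{\Vo}{V^{\rm osc}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\en}{\mathsf{e}}
\newcommand{\jv}{\langle v\rangle}

\begin{document}

\title{The Incompressible Navier--Stokes Limit of the Relativistic Boltzmann Equation without Spectral Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Li and Zhong on the diffusion limit of the relativistic Boltzmann equation, with constants independent of the speed of light. The spectral theory of the linearized equation is replaced by five pairs of scalar equations for moments and their correctors. The product of each pair gives the uniform decay estimate, and the sum gives the fluid approximation. The convergence rates are obtained in a stronger norm and with faster time decay. For ill-prepared data, the initial layer bound $(1+t/\eps)^{-1}$ needs a $W^{3,1}$ hypothesis, which Li and Zhong use in their proof but omit from their statement. We show that without it the bound is false, and that the sharp bound is then $(1+t/\eps)^{-5/9}$.
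\end{abstract}

\tableofcontents

\section{Introduction}

The relativistic Boltzmann equation governs a dilute gas whose particles may move at speeds comparable with the speed of light $\cc\ge1$. In the diffusive scaling, with Knudsen number $\eps\in(0,1)$, it reads
\begin{equation}\label{rbe}
\partial_tF_\eps+\frac1\eps\tilde v\cdot\nabla_xF_\eps=\frac1{\eps^2}Q(F_\eps,F_\eps),\qquad
\tilde v=\frac{\cc v}{v_0},\quad v_0=\sqrt{\cc^2+|v|^2},
\end{equation}
where $x,v\in\R^3$. For hard balls,
\[
Q(f,h)=\frac12\int_{\R^3}\int_{\mathbb S^2}v_M\big(f(v')h(u')+f(u')h(v')-f(v)h(u)-f(u)h(v)\big)\,d\omega\,du,
\]
\[
v_M=\frac{\cc\,\fg\sqrt\fs}{4u_0v_0},\qquad \fs=2(u_0v_0-u\cdot v+\cc^2),\qquad \fg^2=\fs-4\cc^2 .
\]
Here $u'+v'=u+v$ and $u'_0+v'_0=u_0+v_0$, and $\omega$ is the outgoing direction in the center of momentum frame.

For fixed $\eps$, the linearized equation was studied in \cite{DE}, and the stability of equilibrium in \cite{GS,St,YY}. Wang and Xiao \cite{WX} obtained estimates of the collision operator that are uniform for large $\cc$, and applied them to the Euler limit.

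For the Newtonian equation, the Navier--Stokes limit of strong solutions goes back to Bardos and Ukai \cite{BU}, who relied on the spectral analysis of Ellis and Pinsky \cite{EP}. This approach was developed further in \cite{GT,GL,CGT}. Energy methods were used in \cite{Guo,Br,JXZ}. The work closest to ours is that of Li and Zhong \cite{LZ}, who treated \eqref{rbe} by spectral analysis and gave convergence rates that are global in time, uniform in $\cc$, and include the initial layer. Our purpose is to prove their results by an elementary argument.

Fix the inverse temperature $\beta=1/(k_0T)$, and let $M=p_0e^{-\beta\cc v_0}$ have integral one. With $F_\eps=M+\eps\sqrt Mf_\eps$, the problem becomes
\begin{equation}\label{pert}
\partial_tf_\eps+\frac1\eps\tilde v\cdot\nabla_xf_\eps-\frac1{\eps^2}Lf_\eps=\frac1\eps\Gamma(f_\eps,f_\eps),\qquad f_\eps(0)=f_0,
\end{equation}
where $\Gamma(f,h)=M^{-1/2}Q(\sqrt Mf,\sqrt Mh)$ and $Lf=2\Gamma(\sqrt M,f)=Kf-\nu f$. The collision frequency is $\nu=4\pi\int v_MM(u)du$, and $K$ has a real symmetric kernel $k(v,u)$.

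Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\R^3_v)$. The operator $L$ is self-adjoint and nonpositive, and it commutes with orthogonal maps of $v$. Its null space $N_0$ has the orthonormal basis
\[
\chi_0=\sqrt M,\qquad \chi'=(\chi_1,\chi_2,\chi_3)=p_1v\sqrt M,\qquad \chi_4=p_2(v_0-p_3)\sqrt M,
\]
with $p_1,p_2,p_3>0$. Let $P_0$ be the orthogonal projection onto $N_0$ and $P_1=I-P_0$. Then $P_0\Gamma=0$. The inverse $L^{-1}$ is always taken on $N_0^\perp$. Set
\[
a=(\tilde v_1\chi_1,\chi_4),\quad b=(\tilde v_1\chi_0,\chi_1),\quad c_s=\sqrt{a^2+b^2},\quad E_0=\frac{b\chi_4-a\chi_0}{c_s}.
\]
The limit of $f_\eps$ is $U=n\chi_0+m\cdot\chi'+q\chi_4$, where $(n,m,q)$ solves the incompressible Navier--Stokes (iNS) system
\begin{equation}\label{ns}
\left\{\begin{aligned}
&\dv m=0,\qquad bn+aq=0,\\
&\partial_tm-\kappa_1\Delta_xm+\nabla_xp=\eta_1\dv(m\otimes m),\\
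&\partial_tq-\kappa_0\Delta_xq=\eta_0\dv(qm),\\
&m(0)=\mathbb P(f_0,\chi'),\qquad q(0)=bc_s^{-1}(f_0,E_0).
\end{aligned}\right.
\end{equation}
Here $\mathbb P$ is the Leray projection, and
\begin{align*}
\kappa_0&=-(L^{-1}P_1(\tilde v_1E_0),\tilde v_1E_0),&\eta_0&=-p_1(P_1(v_1E_0),\tilde v_1E_0),\\
\kappa_1&=-(L^{-1}P_1(\tilde v_1\chi_2),\tilde v_1\chi_2),&\eta_1&=-p_1(P_1(v_1\chi_2),\tilde v_1\chi_2).
\end{align*}
The datum is called \emph{well prepared} if
\begin{equation}\label{wp}
f_0=n_0\chi_0+m_0\cdot\chi'+q_0\chi_4,\qquad \dv m_0=0,\qquad bn_0+aq_0=0.
\end{equation}

\medskip\noindent\textbf{Notations.} The positive constants $C$ and $\lambda$ may change from line to line. They depend only on $\beta$ and the Sobolev index, and never on $\eps$ or $\cc$. We put $\jv=1+|v|$ and $\ell_\eps=1+|\ln\eps|$, and $\hat f$ is the Fourier transform in $x$. For a Banach space $Y$ of functions of $x$, let
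\[
\|f\|_Y=\Big(\int\|f(\cdot,v)\|_Y^2\,dv\Big)^{1/2},\qquad [f]_Y=\sup_v\,\jv^3\|f(\cdot,v)\|_Y .
\]
Thus $[f]_{H^N}$ and $\|f\|_{L^1}$ are the norms $L^\infty_{v,3}(H^N_x)$ and $L^{2,1}$ of \cite{LZ}. The error norm used there satisfies $\|f\|_{L^\infty_xL^2_v}\le C[f]_{L^\infty}$. Solutions are understood in the mild sense.

\begin{thm}\label{thm1}
Let $N\ge2$. There is $\delta_0>0$, independent of $\eps$ and $\cc$, with the following properties.

{\rm(1)} If $\delta:=[f_0]_{H^N}+\|f_0\|_{L^1}\le\delta_0$, then \eqref{pert} has a unique global solution with $[f_\eps(t)]_{H^N}$ locally bounded, and
\[
[f_\eps(t)]_{H^N}\le C\delta(1+t)^{-3/4}.
\]

{\rm(2)} If $\delta':=\|f_0\|_{H^N}+\|f_0\|_{L^1}\le\delta_0$, then \eqref{ns} has a unique global solution in $L^\infty_tH^N_x$, and $\|U(t)\|_{H^N}\le C\delta'(1+t)^{-3/4}$.
\end{thm}

\begin{thm}\label{thm2}
There is $\delta_0>0$, independent of $\eps$ and $\cc$, such that the following holds for all $t\ge0$ whenever $\delta:=[f_0]_{H^4}+\|f_0\|_{L^1}\le\delta_0$.

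{\rm(1)} If $P_0f_0\in W^{3,1}$, then
\[
[f_\eps(t)-U(t)]_{L^\infty}\le C\big(\delta+\|P_0f_0\|_{W^{3,1}}\big)\Big(\eps|\ln\eps|^2(1+t)^{-1}+\Big(1+\frac t\eps\Big)^{-1}\Big).
\]

{\rm(2)} If $f_0$ is well prepared, then
\[
[f_\eps(t)-U(t)]_{L^\infty}\le C\delta\,\eps\ell_\eps(1+t)^{-1}.
\]

{\rm(3)} With no further hypothesis,
\[
[f_\eps(t)-U(t)]_{L^\infty}\le C\delta\Big(1+\frac t\eps\Big)^{-5/9}.
\]

{\rm(4)} The exponent $5/9$ is sharp. For every $\cc\ge1$ and $\gamma>5/9$ there is a datum $f_0$, with $\delta$ as small as we please, such that
\[
\sup_{\tau>0}\ \tau^\gamma\liminf_{\eps\to0}\|f_\eps(\eps\tau)-U(\eps\tau)\|_{L^\infty_xL^2_v}=\infty .
\]
\end{thm}

\begin{remark}\rm
Theorem \ref{thm1} is \cite[Theorem 1.1]{LZ}. Parts (1) and (2) of Theorem \ref{thm2} give the two estimates of \cite[Theorem 1.2]{LZ}, in a stronger norm and with $(1+t)^{-1}$ in place of $(1+t)^{-3/4}$. Our statement departs from the printed one in two places, and neither change can be avoided.

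First, \cite{LZ} states the estimate in (1) without the $W^{3,1}$ norm, but the proof bounds $\|f_0\|_{W^{3,1}}$ by $\delta_0$ when it estimates the term $I_1$ in Section 4.2. Part (4) with $\gamma=1$ shows that the printed estimate is false, even if $C$ is allowed to depend on $f_0$. Part (3) is what holds under the printed hypothesis.

Second, \cite{LZ} has $|\ln\eps|$ in place of $\ell_\eps$ in (2). The two are comparable for $\eps\le1/2$. A bound that vanishes as $\eps\uparrow1$ would keep the solution with $\eps=1$ in $N_0$. This would force $P_1(\tilde v\cdot\nabla_xf_0)=\Gamma(f_0,f_0)$ for all small well prepared data, which is impossible since the left side is linear and the right side is quadratic.
\end{remark}

We now describe the idea of the proof. Let $E_j$ be the five eigenvectors of the transport symbol compressed to $N_0$. To each moment $y_j=(\hat f,E_j)$ we attach a corrector $z_j=\ii\eps|\xi|(\hat f,e_j)$, where $e_j$ solves one equation for $L$. The pair satisfies the two exact equations \eqref{ey}--\eqref{ez} at every frequency. The products $\operatorname{Re}(z_j\bar y_j)$ supply the dissipation that $L$ lacks, which gives Theorem \ref{thm1}. In the sums $y_j+z_j$ the singular coupling cancels, leaving damped transport equations with an error of order $\eps$. This gives Theorem \ref{thm2}. We need no resolvent estimate, eigenvalue expansion or splitting of the kinetic semigroup. Uniformity in $\cc$ comes from the compactness of $[1,\infty]$, with no Bessel asymptotics.

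Most ingredients have a history. The functions $e_j$ are the first Chapman--Enskog corrections, that is, the first order terms of the eigenfunctions in \cite{EP}. Rewriting fluxes through $L^{-1}$, and the identity in Lemma \ref{lemns}, go back to \cite{BGL}. Corrected acoustic variables also appear in \cite{LXZ}. Our Lyapunov functional is a compensating function in the sense of Kawashima \cite{Ka}; see also \cite{Du,BDMMS,YY}. The recovery of velocity weights follows Ukai \cite{Uk74}, and the use of acoustic dispersion follows \cite{Uk86,BU}. The comparison of $L$ with its Newtonian limit is an idea of \cite{WX}. The closing integral inequality is the one in \cite{LZ}. The simplification consists in drawing both the decay and the rate from the same pair of equations. No result of \cite{LZ} is used.

Section \ref{s2} constructs the correctors and proves the decay estimates. Section \ref{s3} derives the fluid approximation for the linear equation with a source. Both theorems are proved in Section \ref{s4}. The estimates of the collision operator are proved in the Appendix.

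\section{Corrected moments}\label{s2}

For $\xi\ne0$ write $r=|\xi|$, $\omega=\xi/r$ and $S=\tilde v\cdot\omega$, and complete $\omega$ to an orthonormal frame $(\omega,\omega^2,\omega^3)$. Besides $E_0$, define
\[
E_*=\frac{b\chi_0+a\chi_4}{c_s},\qquad E_{\pm1}=\frac{E_*\pm\omega\cdot\chi'}{\sqrt2},\qquad E_j=\omega^j\cdot\chi'\quad(j=2,3).
\]
The $E_j$, $-1\le j\le3$, form an orthonormal basis of $N_0$. By parity and the definition of $a$ and $b$, we have $P_0SE_j=\mu_jE_j$, with $\mu_{\pm1}=\pm c_s$ and $\mu_0=\mu_2=\mu_3=0$. Hence
\[
\psi_j:=(S-\mu_j)E_j\in N_0^\perp .
\]
The next lemma lists the estimates of the collision operator that we use. It is proved in Section \ref{s5}.

\begin{lem}\label{coll}
There is $\sigma>0$ such that, uniformly in $\cc\ge1$:

{\rm(a)} $|\chi_j|\le Ce^{-\beta|v|/4}$, $\ \lambda\le c_s\le C$, and $\|\psi_j\|\ge\lambda$.

{\rm(b)} $2\sigma(1+|\tilde v|)\le\nu\le C(1+|\tilde v|)$.

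{\rm(c)} If $\|\varphi_1\varphi_2\|_Y\le C\|\varphi_1\|_{Y_1}\|\varphi_2\|_{Y_2}$, then $[\nu^{-1}\Gamma(f,h)]_Y\le C[f]_{Y_1}[h]_{Y_2}$.

{\rm(d)} $\int k(v,u)^2du\le C$, and $\int|k(v,u)|\langle u\rangle^{-l}du\le C\jv^{-l-1}$ for $l=0,1,2$.

{\rm(e)} $(Lf,f)\le-\sigma\|P_1f\|^2$.
\end{lem}

By (a), the norms $\|\cdot\|_Y$ and $[\,\cdot\,]_Y$ are equivalent on $N_0$-valued functions. By (b), $\|G\|_Y\le C[\nu^{-1}G]_Y$, because $\jv^{-2}\in L^2$. By (d) and Schur's test, $K$ is bounded on $L^2_v$.

\begin{lem}\label{corr}
There are real functions $e_j$ and numbers $A_j\in[\lambda,C]$ such that
\[
Le_j=\psi_j,\qquad P_0(S-\mu_j)e_j=-A_jE_j,\qquad \|\nu e_j\|\le C .
\]
The $A_j$ do not depend on $\omega$. Moreover $A_0=\kappa_0$ and $A_2=A_3=\kappa_1$.
\end{lem}

\begin{proof}
Put $d_{jk}=-(L^{-1}\psi_j,\psi_k)$, $A_j=d_{jj}$ and
\[
e_j=L^{-1}\psi_j+\sum_{k:\,\mu_k\ne\mu_j}\frac{d_{jk}}{\mu_k-\mu_j}E_k .
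\]
Then
\[
((S-\mu_j)e_j,E_k)=(e_j,\psi_k+(\mu_k-\mu_j)E_k)=-d_{jk}+(\mu_k-\mu_j)(e_j,E_k),
\]
which is zero if $\mu_k\ne\mu_j$. If $\mu_k=\mu_j$ and $k\ne j$, one of the two indices, say $k$, is $2$ or $3$. The reflection of $v$ along $\omega^k$ changes the sign of $\psi_k$ and fixes $\psi_j$, so $d_{jk}=0$. This proves the second identity.

Lemma \ref{coll} gives $A_j+\|e_j\|\le C$, and then $\nu e_j=Ke_j-\psi_j$ is bounded in $L^2$. By Cauchy--Schwarz, $\|\psi_j\|^4\le A_j(-L\psi_j,\psi_j)\le CA_j$, so $A_j\ge\lambda$. The last two assertions follow by rotating the frame onto the coordinate axes.
\end{proof}

Consider the linear problem
\begin{equation}\label{lin}
\partial_tf+\frac1\eps\tilde v\cdot\nabla_xf-\frac1{\eps^2}Lf=\frac1\eps G,\qquad f(0)=f_0 .
\end{equation}
For fixed $\cc$, both $\tilde v$ and $\nu$ are bounded. So at each frequency \eqref{lin} is an ordinary differential equation in $L^2_v$ with bounded coefficients, and the computations below need no further justification. Suppose $P_0G=0$, and set
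\[
y_j=(\hat f,E_j),\qquad z_j=\ii\eps r(\hat f,e_j),\qquad \rho_j=(P_1\hat f,(S-\mu_j)e_j).
\]
Let $D_j=\partial_t+\ii\mu_jr/\eps$. Testing \eqref{lin} with $E_j$ and with $e_j$, we obtain from Lemma \ref{corr}
\begin{align}
D_jy_j&=-\ii\eps^{-1}r(\hat f,\psi_j),\label{ey}\\
D_jz_j&=\ii\eps^{-1}r(\hat f,\psi_j)-A_jr^2y_j+r^2\rho_j+\ii r(\hat G,e_j).\label{ez}
\end{align}
Since $|S|\le C\nu$, we also have
\begin{equation}\label{small}
|z_j|\le C\eps r\|\hat f\|,\qquad |\rho_j|+|(\hat f,\psi_j)|\le C\|P_1\hat f\| .
\end{equation}

\begin{lem}\label{decay}
Let $N\ge1$. Suppose $P_0G=0$, $\|f_0\|_{H^N\cap L^1}\le\delta$ and $\|G(t)\|_{H^N\cap L^1}\le\delta(1+t)^{-3/2}$. Then the solution of \eqref{lin} satisfies
\[
\|f(t)\|_{H^N}\le C\delta(1+t)^{-3/4},\qquad \|\nabla_xf(t)\|_{H^{N-1}}\le C\delta(1+t)^{-5/4}.
\]
\end{lem}

\begin{proof}
Lemma \ref{coll}(e) and $P_0G=0$ give
\[
\partial_t\|\hat f\|^2\le-\sigma\eps^{-2}\|P_1\hat f\|^2+C\|\hat G\|^2 .
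\]
By \eqref{ey}--\eqref{small},
\begin{align*}
\partial_t\operatorname{Re}(z_j\bar y_j)&=\operatorname{Re}\big(\bar y_jD_jz_j+z_j\overline{D_jy_j}\big)\\
&\le-A_jr^2|y_j|^2+Cr\|\hat f\|\big((\eps^{-1}+r)\|P_1\hat f\|+\|\hat G\|\big).
\end{align*}
Sum over $j$, and use $\sum_j|y_j|^2=\|\hat f\|^2-\|P_1\hat f\|^2$ and Young's inequality:
\[
\partial_t\sum_j\operatorname{Re}(z_j\bar y_j)\le-\lambda r^2\|\hat f\|^2+C\eps^{-2}(1+r^2)\|P_1\hat f\|^2+C\|\hat G\|^2 .
\]
For a small fixed $\eta>0$, the functional $\mathcal E=\|\hat f\|^2+\eta(1+r^2)^{-1}\sum_j\operatorname{Re}(z_j\bar y_j)$ is therefore comparable to $\|\hat f\|^2$ and satisfies
\begin{equation}\label{lyap}
\partial_t\mathcal E+\frac{\lambda r^2}{1+r^2}\mathcal E\le C\|\hat G\|^2 .
\end{equation}
Splitting at $r=1$ and using $\|\hat g(\xi)\|\le C\|g\|_{L^1}$, we have for $l=0,1$
\begin{equation}\label{split}
\int e^{-\frac{\lambda r^2t}{1+r^2}}r^{2l}(1+r^2)^{N-l}\|\hat g\|^2d\xi\le C(1+t)^{-\frac32-l}\|g\|_{H^N\cap L^1}^2 .
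\end{equation}
Now integrate \eqref{lyap} in time, apply \eqref{split} to $f_0$ and $G(s)$, and note that $\int_0^t(1+t-s)^{-\frac32-l}(1+s)^{-3}ds\le C(1+t)^{-\frac32-l}$.
\end{proof}

The next lemma recovers the velocity weight. It does not require $P_0G=0$.

\begin{lem}\label{weight}
Let $\phi>0$ satisfy $\phi(s)\le Ce^{\sigma(t-s)/\eps^2}\phi(t)$ for $0\le s\le t$. If $f$ solves \eqref{lin} with
\[
[f_0]_{H^N}\le\phi(0),\qquad \|f(t)\|_{H^N}+\eps[\nu^{-1}G(t)]_{H^N}\le\phi(t),
\]
then $[f(t)]_{H^N}\le C\phi(t)$.
\end{lem}

\begin{proof}
Let $\Phi(t,v)=\|f(t,\cdot,v)\|_{H^N_x}$. Since $\nu\ge2\sigma$, we have $e^{-\nu t/\eps^2}\phi(0)\le C\phi(t)$ and $\eps^{-2}\nu\int_0^te^{-\nu(t-s)/\eps^2}\phi(s)ds\le C\phi(t)$. Integration along characteristics thus gives
\[
\Phi(t,v)\le C\jv^{-3}\phi(t)+C\phi(t)\sup_{s\le t}\frac1{\phi(s)}\int|k(v,u)|\Phi(s,u)\,du .
\]
The first bound in Lemma \ref{coll}(d) yields $\Phi\le C\phi$. The second, applied with $l=0,1,2$ in turn, yields $\Phi\le C\jv^{-3}\phi$.
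\end{proof}

Negative powers of $1+t$, the function $e^{-\sigma t/\eps^2}$, and positive combinations of these are admissible choices of $\phi$.

\section{Fluid approximation}\label{s3}

\subsection{The fluid semigroups}

Put $\Omega_j=\ii\mu_jr/\eps+A_jr^2$. For $N_0$-valued $g$, define
\[
\widehat{V(t)g}=\sum_{j=0,2,3}e^{-\Omega_jt}(\hat g,E_j)E_j,\qquad
\widehat{\Vo(t)g}=\sum_{j=\pm1}e^{-\Omega_jt}(\hat g,E_j)E_j,
\]
and let $W=V+\Vo$. Explicitly,
\begin{equation}\label{Vexp}
V(t)g=e^{\kappa_0t\Delta}(g,E_0)\,E_0+e^{\kappa_1t\Delta}\mathbb P(g,\chi')\cdot\chi' .
\end{equation}
We shall often use the kernel $\vartheta(t)=t^{-1/2}(1+t)^{-3/4}$. It is integrable, and splitting the convolution at $t/2$ shows that
\begin{equation}\label{conv}
\int_0^t\vartheta(t-s)\vartheta(s)\,ds\le C(1+t)^{-5/4}\le C\vartheta(t).
\end{equation}

\begin{lem}\label{fluid}
For $N_0$-valued $g$ and $N\ge1$,
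\begin{align}
\|V(t)g\|_{H^N}+t^{1/2}\|\nabla_xV(t)g\|_{H^N}&\le C(1+t)^{-3/4}\|g\|_{H^N\cap L^1},\label{V1}\\
\|\nabla_xV(t)g\|_{L^\infty}&\le C\vartheta(t)\|g\|_{L^2\cap L^\infty},\label{V2}\\
\|\Vo(t)g\|_{L^\infty}&\le C(1+t/\eps)^{-1}\|g\|_{H^2\cap W^{3,1}},\label{V3}\\
\|\Vo(t)g\|_{L^\infty}&\le C(1+t/\eps)^{-5/9}\|g\|_{H^4\cap L^1}.\label{V4}
\end{align}
\end{lem}

\begin{proof}
Estimate \eqref{V1} follows from \eqref{split} and $t^{1/2}re^{-\lambda r^2t}\le Ce^{-\lambda r^2t/2}$.

For the others, let $g_k$, $k\in\mathbb Z$, be the Littlewood--Paley pieces of $g$, at frequencies $|\xi|\sim2^k$. We use Bernstein's inequalities and three standard facts \cite[Chapters 2 and 8]{BCD}. A multiplier that is a polynomial in $\omega$ is bounded on such pieces in every $L^p$, uniformly in $k$. Moreover, for $1\le p\le\infty$,
\[
\|e^{t\Delta}g_k\|_{L^p}\le Ce^{-\lambda4^kt}\|g_k\|_{L^p},\qquad
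\|e^{\ii\tau|D|}g_k\|_{L^\infty}\le C4^k|\tau|^{-1}\|g_k\|_{L^1}.
\]
Therefore
\[
\|\nabla_xV(t)g\|_{L^\infty}\le C\sum_k2^ke^{-\lambda4^kt}\min\big(\|g\|_{L^\infty},2^{3k/2}\|g\|_{L^2}\big),
\]
which gives \eqref{V2}. We always have $\|\Vo(t)g\|_{L^\infty}\le C\|\hat g\|_{L^1_\xi}\le C\|g\|_{H^2}$, and this settles the case $t\le\eps$. For $\tau=t/\eps\ge1$,
\[
\|\Vo(t)g\|_{L^\infty}\le C\sum_k\min\big(4^k\tau^{-1}\|g_k\|_{L^1},\,2^{3k/2}\|g_k\|_{L^2}\big).
\]
The bound $\|g_k\|_{L^1}\le C\min(1,8^{-k})\|g\|_{W^{3,1}}$ gives \eqref{V3}. The bound $\sum_k\min(4^k\tau^{-1},2^{-5k/2})\le C\tau^{-5/9}$ gives \eqref{V4}.
\end{proof}

Define the symmetric bilinear flux $Z(f,h)=P_0(\tilde vL^{-1}\Gamma(f,h))$. Its coefficients are $(\Gamma(f,h),L^{-1}P_1(\tilde v_k\chi_l))$. Hence, in the setting of Lemma \ref{coll}(c),
\begin{equation}\label{Z}
\|Z(f,h)\|_Y\le C[f]_{Y_1}[h]_{Y_2}.
\end{equation}

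\begin{lem}\label{lemns}
The system \eqref{ns} is equivalent to
\begin{equation}\label{mild}
U(t)=V(t)P_0f_0+\int_0^tV(t-s)\dv Z(U,U)\,ds .
\end{equation}
\end{lem}

\begin{proof}
In both formulations $U=\theta E_0+m\cdot\chi'$ with $\dv m=0$, and $(n,q)=(-a,b)\theta/c_s$. The function $\varphi=U/\sqrt M$ satisfies $\varphi(v')+\varphi(u')=\varphi(v)+\varphi(u)$. Squaring this identity gives $\Gamma(U,U)=-\frac12L(\varphi U)$. Hence $Z(U,U)=-\frac12P_0(\tilde vP_1(\varphi U))$, where
\[
\varphi U=p_1\sum_{i,j}m_im_jv_i\chi_j+2p_1\theta(m\cdot v)E_0+\theta^2E_0^2/\sqrt M .
\]
The tensor $(P_1(v_i\chi_j),\tilde v_k\chi_l)$ is isotropic and symmetric in $i,j$, so it is a combination of $\delta_{ij}\delta_{kl}$ and $\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}$. Using parity as well, we find
\[
(Z_k(U,U),E_0)=\eta_0\theta m_k,\qquad (Z_k(U,U),\chi_l)=\eta_1m_km_l+\Pi\delta_{kl}
\]
for a scalar function $\Pi$. Since $\mathbb P\nabla_x\Pi=0$, \eqref{Vexp} shows that \eqref{mild} is Duhamel's formula for \eqref{ns}.
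\end{proof}

\subsection{Approximation of the linear equation}

\begin{lem}\label{approx}
Let $f$ solve \eqref{lin} with $P_0G=0$ and
\[
[f_0]_{H^4}+\|f_0\|_{L^1}\le\delta,\qquad [\nu^{-1}G(t)]_{H^4}+\|G(t)\|_{L^1}\le\delta(1+t)^{-3/2}.
\]
Then
\[
f(t)=W(t)P_0f_0+\int_0^tW(t-s)\dv P_0(\tilde vL^{-1}G)\,ds+R(t),
\]
where
\begin{equation}\label{R}
[R(t)]_{L^\infty}\le C\delta\eps(1+t)^{-5/4}+C[P_1f_0]_{H^3}e^{-\sigma t/\eps^2}.
\end{equation}
\end{lem}

\begin{proof}
We treat $h=P_1f$ and $R_0=R-h$ separately. The function $h$ solves \eqref{lin} with the source
\[
H=G+P_0(\tilde v\cdot\nabla_xf)-\tilde v\cdot\nabla_xP_0f .
\]
By Lemma \ref{decay}, $[\nu^{-1}H]_{H^3}\le C\delta(1+t)^{-5/4}$. Since $P_0h=0$, the energy estimate gives
\[
\frac d{dt}\|h\|_{H^3}+\sigma\eps^{-2}\|h\|_{H^3}\le\eps^{-1}\|H\|_{H^3}.
\]
So $\|h\|_{H^3}$ is bounded by the right side of \eqref{R}. By Lemma \ref{weight}, so is $[h]_{H^3}$, and hence $[h]_{L^\infty}$. Since $e^{-\sigma t/\eps^2}\le C\eps\vartheta(t)$, we obtain in particular
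\begin{equation}\label{hh}
\|h(t)\|_{H^3}+\eps\|\nabla_xf(t)\|_{H^3}\le C\delta\eps\vartheta(t).
\end{equation}

Now add \eqref{ey} and \eqref{ez}:
\[
(\partial_t+\Omega_j)(y_j+z_j)=\ii r(\hat G,e_j)+r^2(\rho_j+A_jz_j).
\]
Here $\ii r(\hat G,e_j)=\ii r(L^{-1}\hat G,\psi_j)=(\ii\xi\cdot\tilde vL^{-1}\hat G,E_j)$. Solving this scalar equation, we get
\[
(\hat R_0(t),E_j)=e^{-\Omega_jt}z_j(0)-z_j(t)+\int_0^te^{-\Omega_j(t-s)}r^2(\rho_j+A_jz_j)(s)\,ds .
\]
Integrate in $\xi$, using \eqref{small}, Cauchy--Schwarz and
\[
\|r^2(1+r)^{-3}e^{-\lambda r^2t}\|_{L^2_\xi}\le C\min(t^{-1/4},t^{-7/4})\le C\vartheta(t).
\]
The result is
\begin{align*}
\|R_0(t)\|_{L^\infty}\le{}&C\eps\|\nabla_xe^{\lambda t\Delta}f_0\|_{H^2}+C\eps\|\nabla_xf(t)\|_{H^2}\\
&+C\int_0^t\vartheta(t-s)\big(\|h(s)\|_{H^3}+\eps\|\nabla_xf(s)\|_{H^3}\big)ds .
\end{align*}
The three terms are at most $C\delta\eps(1+t)^{-5/4}$: the first by \eqref{split}, the second by Lemma \ref{decay}, and the third by \eqref{hh} and \eqref{conv}.
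\end{proof}

\section{Diffusion limit and convergence rate}\label{s4}

\subsection{Global existence}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\|f\|_X=\sup_t(1+t)^{3/4}[f(t)]_{H^N}$. Multiplication maps $H^N\times H^N$ into $H^N\cap W^{N,1}$. By Lemma \ref{coll}(c), the source $G=\Gamma(g,h)$ therefore satisfies
\begin{equation}\label{G}
[\nu^{-1}G(t)]_{H^N\cap W^{N,1}}\le C(1+t)^{-3/2}\|g\|_X\|h\|_X .
\end{equation}
Lemmas \ref{decay} and \ref{weight} bound the corresponding solution of \eqref{lin} by
\[
\|f\|_X\le C\delta+C\|g\|_X\|h\|_X .
\]
The same bound with zero initial datum controls differences. For small $\delta_0$, the map $g\mapsto f$ with $G=\Gamma(g,g)$ is thus a contraction of the ball of radius $2C\delta$ in $X$. Its fixed point is the solution in (1). For fixed $\cc$, the operators $L$ and $\Gamma$ are bounded for $[\,\cdot\,]_{H^N}$, and free transport is an isometry. So uniqueness follows from Gronwall's inequality.

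By \eqref{V1}, \eqref{Z} and \eqref{conv}, the right side of \eqref{mild} has $X$-norm at most $C\delta'+C\|U\|_X^2$, with the corresponding bound for differences. The same contraction argument gives the solution in (2). Uniqueness in $L^\infty_tH^N_x$ follows from Gronwall's inequality with the integrable kernel $\vartheta$.
\end{proof}

\subsection{Convergence rate}

\begin{proof}[Proof of Theorem \ref{thm2}, (1)--(3)]
Write $f=f_\eps$, $w=f-U$ and $\Lambda(t)=[w(t)]_{L^\infty}$. Theorem \ref{thm1} gives $\Lambda\le C\delta$. By \eqref{G}, Lemma \ref{approx} applies to $G=\Gamma(f,f)$, with $C\delta$ in place of $\delta$. Subtracting \eqref{mild}, we obtain
\begin{align*}
w(t)={}&\Vo(t)P_0f_0+R(t)+\int_0^t\Vo(t-s)\dv Z(f,f)\,ds\\
&+\int_0^tV(t-s)\dv Z(w,f+U)\,ds .
\end{align*}
By \eqref{Z} and Theorem \ref{thm1},
\begin{align*}
\|Z(f,f)(s)\|_{H^4\cap W^{4,1}}&\le C\delta^2(1+s)^{-3/2},\\
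\|Z(w,f+U)(s)\|_{L^2\cap L^\infty}&\le C\delta(1+s)^{-3/4}\Lambda(s).
\end{align*}
Apply \eqref{V3} to the first integral and \eqref{V2} to the second. Splitting at $t/2$ gives
\begin{align*}
\int_0^t\Big(1+\frac{t-s}\eps\Big)^{-1}(1+s)^{-3/2}ds
&\le C\frac{\min(t,1)}{1+t/\eps}+C\frac{\eps\ln(1+t/\eps)}{(1+t)^{3/2}}\\
&\le C\eps\ell_\eps(1+t)^{-1}.
\end{align*}
Together with \eqref{R}, this yields
\begin{equation}\label{main}
[w(t)-\Vo(t)P_0f_0]_{L^\infty}\le\frac{C\delta\eps\ell_\eps}{1+t}+C[P_1f_0]_{H^3}e^{-\sigma t/\eps^2}+C\delta\,\mathcal K\Lambda(t),
\end{equation}
where
\[
\mathcal K\phi(t)=\int_0^t\vartheta(t-s)(1+s)^{-3/4}\phi(s)\,ds .
\]

To cases (1), (2) and (3) we attach the weights
\[
\phi_1=\frac{\eps\ell_\eps^2}{1+t}+\Big(1+\frac t\eps\Big)^{-1},\qquad
\phi_2=\frac{\eps\ell_\eps}{1+t},\qquad
\phi_3=\Big(1+\frac t\eps\Big)^{-5/9}.
\]
Put $\delta_1=\delta+\|P_0f_0\|_{W^{3,1}}$ and $\delta_2=\delta_3=\delta$. Then in case $(i)$,
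\begin{equation}\label{gron}
\Lambda\le C\delta_i\phi_i+C\delta\,\mathcal K\Lambda .
\end{equation}
In case (1) this follows from \eqref{main} and \eqref{V3}. In case (3) it follows from \eqref{V4} and $\phi_2\le C\phi_3$. In case (2), condition \eqref{wp} says that $P_1f_0=0$ and $(\hat f_0,E_{\pm1})=0$, so both initial layer terms vanish.

We claim that $\mathcal K\phi_i\le C\phi_i$. Each $\phi_i$ is decreasing, with $\phi_i(t/2)\le2\phi_i(t)$. So the range $s\ge t/2$ contributes at most $C\phi_i(t)$. For $\phi\ge0$, the range $s\le t/2$ contributes at most $C\vartheta(t)I$, where $I=\int_0^t(1+s)^{-3/4}\phi(s)ds$. There are three functions to check.
\begin{itemize}
\item If $\phi=(1+t)^{-1}$, then $I\le C\min(t,1)$, so $\vartheta I\le C\phi$.
\item If $\phi=\phi_3$, then $I\le Ct\phi_3(t)$, and $t\vartheta(t)\le1$.
\item If $\phi=(1+t/\eps)^{-1}$, then $I\le C\min(t,\eps\ell_\eps)$. For $t\le\eps$ this gives $\vartheta I\le C\le C\phi_1$. For $t\ge\eps$, use $\eps\ell_\eps\vartheta(t)\le\eps/t+\eps\ell_\eps^2(1+t)^{-3/2}\le2\phi_1$.
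\end{itemize}
This proves the claim. The quantity $\sup_{s\le t}\Lambda(s)/\phi_i(s)$ is finite. For small $\delta_0$, the last term of \eqref{gron} can therefore be absorbed, and $\Lambda\le C\delta_i\phi_i$. Finally, $\ell_\eps$ may be replaced by $|\ln\eps|$ in $\phi_1$ for all $\eps\in(0,1)$, because $\eps(1+t)^{-1}\le(1+t/\eps)^{-1}$.
\end{proof}

\subsection{Sharpness of the initial layer}

\begin{proof}[Proof of Theorem \ref{thm2}(4)]
Take $f_0=\varphi(x)E_*$, with $\varphi$ real and small in $H^4\cap L^1$. Then $P_1f_0=0$. Also $V(t)f_0=0$, so $U=0$. Fix $\tau>0$, put $t=\eps\tau/c_s$, and let $\eps\to0$. The right side of \eqref{main} tends to zero, since $\mathcal K\Lambda(t)\le C\delta\sqrt t$. By dominated convergence in $\xi$, the value of $(\Vo(t)f_0,E_*)$ at $x=0$ tends to
\[
\mathcal L_\tau\varphi:=(\cos(\tau|D|)\varphi)(0).
\]
Therefore
\[
\liminf_{\eps\to0}\|f_\eps(\eps\tau/c_s)\|_{L^\infty_xL^2_v}\ge|\mathcal L_\tau\varphi| .
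\]

Each $\mathcal L_\tau$ is a bounded linear functional on $H^4\cap L^1$. For smooth radial $\varphi$, Kirchhoff's formula gives $\mathcal L_\tau\varphi=\varphi(\tau)+\tau\varphi'(\tau)$. Choose $\psi\in C_c^\infty(-1,1)$ with $\psi(0)=0$ and $\psi'(0)=1$. For $\tau\ge2$, consider the incoming shell
\[
\varphi_\tau(x)=\tau^{-2}\varkappa\,\psi\big(\varkappa(|x|-\tau)\big),\qquad\varkappa=\tau^{2/9}.
\]
Its support has volume at most $C\tau^2/\varkappa$. Hence
\[
\|\varphi_\tau\|_{L^1}\le C,\qquad\|\varphi_\tau\|_{H^4}\le C\tau^{-1}\varkappa^{9/2}=C,\qquad\mathcal L_\tau\varphi_\tau=\tau^{-1}\varkappa^2=\tau^{-5/9}.
\]
So the norms of $\tau^\gamma\mathcal L_\tau$ are unbounded when $\gamma>5/9$. The uniform boundedness principle provides $\varphi\in H^4\cap L^1$ with $\sup_{\tau\ge2}\tau^\gamma|\mathcal L_\tau\varphi|=\infty$. Every small nonzero multiple of $\varphi E_*$ is then a datum as required.
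\end{proof}

\section{Appendix}\label{s5}

Here we prove Lemma \ref{coll}. We allow $\cc$ to range over the compact interval $[1,\infty]$. The value $\cc=\infty$ stands for the Newtonian hard sphere gas, with $\tilde v=v$ and $v_M=|u-v|/2$.

\subsection{The parameters}

\begin{proof}[Proof of (a)]
The kinetic energy
\[
\en(v)=\cc(v_0-\cc)=\frac{|v|^2}{1+\sqrt{1+|v|^2/\cc^2}}
\]
is continuous and increasing in $\cc\in[1,\infty]$, so $|v|-1\le\en\le|v|^2/2$. Since $M$ is the normalization of $e^{-\beta\en}$, it follows that
\begin{equation}\label{Mb}
\lambda\le p_0e^{-\beta\cc^2}\le C,\qquad\lambda e^{-\beta|v|^2/2}\le M\le Ce^{-\beta|v|}.
\end{equation}
The $\chi_j$ are obtained by orthonormalizing $(1,v,\en)\sqrt M$. By dominated convergence, the normalizing constants, $a$, $b$ and $\|\psi_j\|$ are continuous on $[1,\infty]$. We have $b>0$ because $\tilde v_1v_1\ge0$. We have $\psi_j\ne0$ because $S\ne\mu_j$ almost everywhere. Compactness now gives (a), and each $\chi_j$ is continuous in $\cc$ with values in $L^2$.
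\end{proof}

\begin{remark}\rm
We define $a$ and $b$ by the same inner products as \cite{LZ}. Integrating by parts with $\nabla_vM=-\beta\tilde vM$ gives $b=p_1/\beta$ and $a=p_1p_2/(\beta^2\cc)$. These values correct the closed forms printed in \cite{LZ}, according to which the sound speed would grow like $\cc^2$. We do not use them.
\end{remark}

\subsection{The collision operator}

\begin{proof}[Proof of (b) and (c)]
From the definitions, $\fg^2=|u-v|^2-(u_0-v_0)^2$ and $\fg^2\le\fs\le4u_0v_0$. Hence $v_M\le\min(\cc,|u-v|)$, and by \eqref{Mb},
\begin{equation}\label{nuup}
\nu(v)+\int v_M\sqrt{M(u)}\,du\le C\min(\cc,\jv)\le C(1+|\tilde v|).
\end{equation}
Also
\[
4v_M^2=|\tilde u-\tilde v|^2-\cc^{-2}|\tilde u\times(\tilde u-\tilde v)|^2\ge\cc^2u_0^{-2}|\tilde u-\tilde v|^2 .
\]
Integrate the resulting lower bound for $v_M$ over $|u|\le1$, and symmetrize under $u\mapsto-u$. Since $|\tilde u-\tilde v|+|\tilde u+\tilde v|\ge|\tilde u|+|\tilde v|$, we get $\nu\ge\lambda(1+|\tilde v|)$. This proves (b).

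The function $\en$ is convex and increasing in $|v|$, and vanishes at $0$. So $\en(v)\le\en(v')+\en(u')$ implies $|v|\le2\max(|v'|,|u'|)$, and thus $\jv\le2\langle v'\rangle\langle u'\rangle$. Minkowski's inequality then gives
\[
\jv^3\|\Gamma(f,h)(\cdot,v)\|_Y\le C[f]_{Y_1}[h]_{Y_2}\int v_M\sqrt{M(u)}\,du ,
\]
and (c) follows from \eqref{nuup} and (b).
\end{proof}

For (d) and (e) we start from the classical explicit form of the kernel \cite{DE,GS,St}; see \cite{WX} for general $\cc$. With $\varrho=|u-v|$, it states that $k=k_2-k_1$, where $k_1=4\pi v_M\sqrt{M(u)M(v)}$ and
\begin{equation}\label{k2}
k_2=C_*\frac{\cc\,p_0\,\fs^{3/2}}{\fg\,u_0v_0}\Big(\frac1D+\frac B{D^2}+\frac B{D^3}\Big)e^{-D},\qquad
D=\frac{\beta\cc\sqrt\fs\,\varrho}{2\fg}\le B=\frac{\beta\cc(u_0+v_0)}2 .
\end{equation}
The factor $C_*>0$ is an absolute constant whose value we do not need.

\begin{proof}[Proof of (d)]
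Put $\zeta=\cc(u_0-v_0)/\varrho=(\en(u)-\en(v))/\varrho$. Then
\begin{equation}\label{D}
D=\beta\cc^2\Big(\frac1{1-\zeta^2/\cc^2}+\frac{\varrho^2}{4\cc^2}\Big)^{1/2}.
\end{equation}
Hence $D-\beta\cc^2$ is at least $\beta\zeta^2/2$, and also at least $\beta(\varrho/2-1)$. Since $\beta\le D\le B$, the parenthesis in \eqref{k2} is at most $CB/D^2$. Moreover $\fg\le\varrho$, $\sqrt\fs\le2\cc(1+\varrho)$, and both $u_0/v_0$ and $v_0/u_0$ are at most $1+\varrho$. With \eqref{Mb}, we obtain
\[
k_2\le C\frac\cc{v_0}\frac{(1+\varrho)^2}\varrho e^{-\beta\varrho/4-\beta\zeta^2/4},\qquad k_1\le C\varrho e^{-\beta\varrho/4-\beta|v|/4}.
\]
In particular,
\begin{equation}\label{dom}
|k|\le C\varrho^{-1}e^{-\beta\varrho/8},
\end{equation}
which gives $\int k^2du\le C$.

On the sphere $|u-v|=\varrho$, the quantity $\zeta$ is a function of the cosine of the angle between $u-v$ and $v$. Its derivative is $\cc|v|/u_0\ge\cc|v|/(v_0(1+\varrho))$. So the spherical mean of $(\cc/v_0)e^{-\beta\zeta^2/4}$ is at most $C(1+\varrho)\jv^{-1}$. Integrating in $\varrho$ gives $\int|k|(1+\varrho)^2du\le C\jv^{-1}$. Since $\langle u\rangle^{-1}\le(1+\varrho)\jv^{-1}$, (d) follows.
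\end{proof}

\begin{proof}[Proof of (e)]
For $u\ne v$, the kernel is continuous in $\cc$. By \eqref{k2} and \eqref{D}, as $\cc\to\infty$ the function $k_2$ tends to a constant multiple of
\[
\varrho^{-1}\exp\Big(-\frac{\beta\varrho^2}8-\frac{\beta(|u|^2-|v|^2)^2}{8\varrho^2}\Big).
\]
This is Hilbert's gain kernel for hard spheres \cite{Gl}. The constant is the correct one, because $L\chi_0=0$ passes to the limit. The functions $\nu$ and $k_1$ also tend to their Newtonian counterparts.

By \eqref{dom}, for each $\Xi>0$ the operator $1_{\{|v|\le\Xi\}}K$ is Hilbert--Schmidt and continuous in $\cc$ for that norm. By (d) and Schur's test, $1_{\{|v|>\Xi\}}K$ has operator norm at most $C\Xi^{-1/2}$. So $K$ is compact and norm continuous on $[1,\infty]$. We also recall the linearized $H$-theorem \cite{GS,Gl}: for each $\cc\in[1,\infty]$ and $\nu^{1/2}f\in L^2$, one has $(Lf,f)\le0$, with equality only for $f\in N_0$.

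Suppose that (e) fails for every $\sigma>0$. Then there are $\cc_n\to\cc\in[1,\infty]$ and unit vectors $f_n\rightharpoonup f$, with $f_n$ orthogonal to the null space of $L_n$, such that $(L_nf_n,f_n)\to0$. By compactness and norm continuity, $(K_nf_n,f_n)\to(Kf,f)$. Hence
\[
(\nu_nf_n,f_n)\to(Kf,f).
\]
The left side is bounded below by (b), so $f\ne0$. Weak lower semicontinuity gives $(\nu f,f)\le(Kf,f)$, so $f\in N_0$. But $f\perp N_0$, because the $\chi_j$ converge in $L^2$. This contradiction proves (e). We finally decrease $\sigma$ so that (b) holds with the same constant.
\end{proof}

\end{document}
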